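\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[algoruled]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newcommand{\Ex}{\mathop{\mathbb{E}}\nolimits}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Lshort}{\Lambda_{\mathrm{short}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ghat}{\widehat{\mathbf{g}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

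\title{Counting bases of bicircular matroids in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the number of bases of the bicircular matroid of a graph with $n$ vertices and $m$ edges can be estimated within relative error $\eps$ in time $O(m+n^{1.975}\eps^{-1.95})$. We also show that, after $O(m)$ preprocessing, an exactly uniform basis can be drawn in optimal expected time $O(n)$.
\end{abstract}

\maketitle

\section{Introduction}

We study how quickly the bases of a bicircular matroid can be counted. These bases are the spanning subgraphs of a given graph in which each component has exactly one cycle. Counting them exactly is $\#\mathbf{P}$-complete~\cite{GN06}. For a simple graph with $n$ vertices, Guo and Jerrum~\cite{GJ21} showed that ``bicycle-popping'' produces a uniform basis in expected time $O(n^2)$. From this they obtained a fully polynomial-time randomised approximation scheme (FPRAS) with run-time $O(n^3(\log n)^2\eps^{-2})$, where $\eps$ is the relative error. The sampler is a variant of Wilson's algorithm~\cite{Wil96}, and was found independently by Kassel and Kenyon~\cite{KK17}.

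Our main result is an FPRAS with run-time
\[
  O\big(m+n^{1.975}\eps^{-1.95}\big),
\]
where $m$ is the number of edges (Theorem~\ref{thm:counting}). Thus, once the input has been read, the time is subquadratic in both $n$ and $1/\eps$. There is no restriction on the degrees, and loops and parallel edges are allowed. On the way we bring the expected time for an exact sample down to $O(n)$, after $O(m)$ preprocessing (Theorem~\ref{thm:sampling}). The sampling bound is optimal. We do not claim this of the counting bound, and we leave open whether nearly linear time is possible.

Bases of an arbitrary matroid can be sampled by a Markov chain, as shown by Anari, Liu, Oveis~Gharan and Vinzant~\cite{ALOV19}. Later work gave sharp mixing times and, for several problems, nearly linear time samplers~\cite{CGM19,ALOVV21,CGZZ23}. Anari and Derezi\'nski~\cite{AD20} count bases in time $(m+\eps^{-2})\,\mathrm{poly}(n,\log m)$ when the rank is~$n$. However, faster sampling does not by itself lead to our bound. The annealing reductions~\cite{SVV09,Kol18} use about $n\eps^{-2}$ samples, each of size~$n$, so even an ideal sampler yields only about $n^2\eps^{-2}$. In fact, a subquadratic algorithm has to beat the Monte Carlo rate $\eps^{-2}$, since a factor-$2$ estimate for $k$ disjoint copies of a graph is a factor-$2^{1/k}$ estimate for one copy.

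This quadratic barrier has been broken for various spin systems by Anand, Feng, Freifeld, Guo and Wang~\cite{AFFGW25}, and by Chen, Chen, Liu and Zhang~\cite{CCLZ26}. Their methods use decay of correlations on graphs of bounded degree, or local samplers whose run-time has a geometric tail. Bicycle-popping is not local in this sense, as its first walk cannot stop before finding a cycle, and we take a different route.

Up to an explicit term and a sign, the logarithm of the number of bases is a sum over closed walks, each weighted according to the cycles that loop erasure removes from it. Sections~\ref{sec:kernel} and~\ref{sec:run-time} show that, once vertices of degree at most two are eliminated, the total weighted length of these walks is at most $4n$. This gives the sampler. It also means that long walks have little weight, so that their contribution can be estimated from few samples (Section~\ref{sec:long}). For short walks we draw three independent families of $S$ samples, and join them with signs so that the variance falls as $S^{-3}$ (Section~\ref{sec:short}). The resulting estimator is a sum over triples of samples. We write it as a weighted count of triangles, which can be evaluated in time subcubic in~$S$ (Section~\ref{sec:matrix}).

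Several ingredients come from earlier work. The description of popping by weighted closed walks is due to Fanuel and Bardenet~\cite{FB24}, following Marchal~\cite{Mar00}; see also Helmuth~\cite{Hel14}. Our run-time bound uses a version of Godsil's path tree~\cite{God81}, and minimum degree three plays a similar role for sink-free orientations in~\cite{AFGWW25}. The signed combination of samples is an instance of preconditioned Richardson iteration, which has been used to reduce the error in estimates of random walks~\cite{AKMPSV20} and in weighted pseudorandom generators~\cite{CDRST21,PV21}. Splitting an object into three parts in order to apply matrix multiplication goes back to Ne\v{s}et\v{r}il and Poljak~\cite{NP85} and Williams~\cite{Wil05}. T\v{e}tek~\cite{Tet21} has combined sampling with matrix multiplication to count triangles approximately.

\section{Popping on the kernel}\label{sec:kernel}

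Let $G$ be a graph with $n$ vertices, none of them isolated, and $m$ edges. A loop or a pair of parallel edges counts as a cycle, and a loop adds two to the degree. A set of edges is independent in the \emph{bicircular matroid} of $G$ if none of its components contains more than one cycle. Let $N(G)$ be the number of bases. If no component of $G$ is a tree, the bases are the spanning subgraphs whose components are all unicyclic.

Given $0<\eps<1$, an FPRAS must return a number within $\eps N(G)$ of $N(G)$ with probability at least $3/4$. We charge unit time for an arithmetic operation (including $\exp$ and $\log$) and for drawing a uniform random number. Logarithms are natural, and $\Ot$ hides powers of $\log(2m/\eps)$.

We begin by simplifying $G$. Repeatedly delete vertices of degree at most one, and then delete every component that is a cycle. The deleted edges lie in every basis, so the number of bases is unchanged. If nothing remains, there is just one basis and we are done. Otherwise what remains is a subdivision of a graph $K=(V,E)$ of minimum degree at least three, the \emph{kernel}, which can be found in time $O(m)$. Let $\ell_e$ be the length of the path corresponding to $e\in E$, and put $c_e=1/\ell_e$. Counting vertices gives
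\begin{equation}\label{eqn:size}
  \abs{V}+\sum_{e\in E}(\ell_e-1)\le n.
\end{equation}
A basis cannot omit two edges of one path, as this would leave an acyclic component. If it omits one edge, the rest of that path neither creates cycles nor joins components. So a basis for $G$ amounts to a basis $R$ for $K$ together with one omitted edge on each path $e\notin R$. Hence
\begin{equation}\label{eqn:kernel}
  N(G)=\Big(\prod_{e\in E}\ell_e\Big)\sum_{R}\prod_{e\in R}c_e .
\end{equation}

Replace each edge $e$ of $K$, including each loop, by two opposite arcs, which inherit $\ell_e$ and $c_e$. For $v\in V$, let $d_v$ be the number of arcs leaving $v$, and let $c_v\le d_v$ be the sum of $c_a$ over these arcs. Put $p_a=c_a/c_v$ if $a$ leaves $v$. From now on cycles are directed and do not repeat vertices. A \emph{backtrack} is a cycle of length two formed by the two arcs of one edge. Set
\[
  w(C)=\begin{cases}1&\text{if $C$ is a backtrack,}\\ 1/2&\text{otherwise.}\end{cases}
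\]

We will need to damp the arc probabilities, so let $x=(x_a)$ be any vector with $0\le x\le p$. Write $x(\pi)$ for the product of $x_a$ along a walk or cycle $\pi$. A \emph{configuration} $\sigma$ either assigns an outgoing arc to a vertex or declares it a \emph{root}, for every vertex. Its weight is
\[
  \wt_x(\sigma)=\prod_{a\in\sigma}x_a\prod_{\text{roots }v}\Big(1-\sum_{a\text{ leaving }v}x_a\Big)\prod_{\text{cycles }C\subseteq\sigma}\big(1-w(C)\big).
\]
For $U\subseteq V$ define the polynomial
\[
  Q_U(x)=\sum_{\mathcal C}\prod_{C\in\mathcal C}\big(-w(C)x(C)\big),
\]
where $\mathcal C$ ranges over all sets of vertex-disjoint cycles inside $U$, including the empty set. The first two products in $\wt_x$ form a product distribution. Expanding the third therefore gives $\sum_\sigma\wt_x(\sigma)=Q_V(x)$.

When $x=p$, the configurations of positive weight have no roots and no backtracks, so they are orientations of bases for $K$. A basis $R$ with $k$ components has $2^k$ such orientations, each of weight $2^{-k}\prod_{e\in R}c_e/\prod_vc_v$. By~\eqref{eqn:kernel},
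\begin{equation}\label{eqn:N-Q}
  N(G)=Q_V(p)\prod_{e\in E}\ell_e\prod_{v\in V}c_v .
\end{equation}
Algorithm~\ref{alg:popping} is the sampler of~\cite{KK17,GJ21}, run on the weighted kernel and with roots allowed.

\begin{algorithm}
\caption{Bicycle-popping on the kernel, with arc probabilities $x$}\label{alg:popping}
Order $V$ arbitrarily, and mark all vertices as unfixed\;
\While{some vertex is unfixed}{
  Start a path at the first unfixed vertex\;
  \Repeat{a root is created, a fixed vertex is reached, or a cycle is kept}{
    Let $u$ be the end of the path. Append an arc $a$ leaving $u$ with probability $x_a$; with the remaining probability make $u$ a root\;
    If this closes a cycle $C$, pop (erase) $C$ with probability $w(C)$, and otherwise keep it\;
  }
  Fix the unfixed vertices of the path, together with their choices\;
}
\KwRet{the resulting configuration}
\end{algorithm}

\section{A linear bound on the run-time}\label{sec:run-time}

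Follow a walk $\pi$ and erase each cycle as soon as it is closed. Let $\LE(\pi)$ be the path that remains, and let $W(\pi)\in[0,1]$ be the product of $w(C)$ over the erased cycles. The length of $\pi$ is denoted by $\abs{\pi}$. Closed walks always have a specified starting vertex. For $v\in U\subseteq V$ let
\[
  \Gamma_{U,v}(x)=\sum_\pi x(\pi)W(\pi),
\]
the sum being over closed walks at $v$ that stay in $U$, including the walk of length zero.

\begin{lemma}\label{lem:green}
$\sum_{v\in V}\Gamma_{V,v}(p)\le4n$.
\end{lemma}

\begin{proof}
An \emph{excursion} from $v$ is a closed walk of positive length that visits $v$ only at its two ends. Let $r_v$ be the sum of $p(\pi)W(\pi)$ over all excursions from $v$, so that $\Gamma_{V,v}(p)=\sum_{j\ge0}r_v^j$. Run the inner loop of Algorithm~\ref{alg:popping} from $v$, with $x=p$ and no fixed vertices. Then $r_v$ is the probability that the path is ever popped back to the single vertex~$v$.

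Call a walk \emph{non-backtracking} if no arc is followed by its opposite. Let $\mathcal T_v$ be the finite tree whose nodes are the non-backtracking walks from $v$ with distinct vertices, except that the last vertex may repeat an earlier one. The parent of a node is obtained by deleting its last arc $a$, and we give this edge of the tree conductance $c_a$. The leaves are exactly the walks whose last vertex is a repeat. Backtracks are always popped, so until it reaches a leaf the current path performs the random walk on $\mathcal T_v$ with these conductances.

Let $\mathcal R_v$ be the effective resistance between the root of $\mathcal T_v$ and the set of leaves. We use two standard facts~\cite[Chapter~2]{LP16}. The walk reaches a leaf before returning to the root with probability $1/(c_v\mathcal R_v)$, and $\mathcal R_v$ is at most the energy of any unit flow from the root to the leaves. On reaching a leaf, the algorithm keeps the cycle with probability $1/2$. Therefore $1-r_v\ge1/(2c_v\mathcal R_v)$, and
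\[
  \Gamma_{V,v}(p)\le2c_v\mathcal R_v\le2d_v\mathcal R_v .
\]

Let $a_1,a_2,\dots$ be the \emph{unweighted} non-backtracking random walk in $K$ from $v$, and write $\Ex_v$ for expectation over it. Send into each node $\pi$ of $\mathcal T_v$ the probability that this walk begins with $\pi$. This is a unit flow to the leaves. As all degrees are at least three, the flow into a node at depth $j$ is at most $2^{1-j}/d_v$. The edges at depth $j$ thus contribute at most $(2^{1-j}/d_v)\Ex_v\ell_{a_j}$ to the energy, whence
\begin{equation}\label{eqn:flow}
  \Gamma_{V,v}(p)\le2\sum_{j\ge1}2^{1-j}\Ex_v\ell_{a_j}.
\end{equation}
An arc leaving $u$ can follow $d_u-1$ arcs, each with probability $1/(d_u-1)$. So the non-backtracking walk preserves the counting measure on arcs, and for every $j$,
\[
  \sum_v\Ex_v(\ell_{a_j}-1)\le\frac13\sum_vd_v\Ex_v(\ell_{a_j}-1)=\frac23\sum_{e\in E}(\ell_e-1).
\]
By~\eqref{eqn:size} we get $\sum_v\Ex_v\ell_{a_j}\le n$. Summing~\eqref{eqn:flow} over $v$ finishes the proof.
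\end{proof}

Let $\mathcal L$ be the set of closed walks of positive length, and define
\[
  \Lambda(x)=\sum_{\pi\in\mathcal L}\frac{x(\pi)W(\pi)}{\abs{\pi}} .
\]
By Lemma~\ref{lem:green} the series converges for $0\le x\le p$. The next proposition is essentially known (see~\cite{Mar00,FB24}), but we give a proof of the multivariate form that we need.

\begin{proposition}\label{prop:loops}
Let $0\le x\le p$. Then $Q_V(x)=e^{-\Lambda(x)}$. Algorithm~\ref{alg:popping} terminates almost surely, and returns $\sigma$ with probability $\wt_x(\sigma)/Q_V(x)$. Moreover, for any numbers $y_a\in[0,1]$,
\begin{equation}\label{eqn:pgf}
  \Ex\prod_{a\text{ popped}}y_a=e^{\Lambda(xy)-\Lambda(x)},
\end{equation}
where popped arcs are counted with multiplicity and $(xy)_a=x_ay_a$.
\end{proposition}

\begin{proof}
We first show, by induction on $\abs U$, the identity of formal power series
\begin{equation}\label{eqn:ratio}
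  \Gamma_{U,v}=Q_{U-v}/Q_U .
\end{equation}
Take an excursion from $v$ inside $U$. Suppose its last erased cycle $C$ has arcs $a_0,\dots,a_{j-1}$ and vertices $v=v_0,\dots,v_{j-1}$. The excursion can be written uniquely as $a_0\pi_1a_1\cdots\pi_{j-1}a_{j-1}$, where $\pi_i$ is a closed walk at $v_i$ inside $U\setminus\{v_0,\dots,v_{i-1}\}$. Every such sequence arises, and its $W$-value is $w(C)\prod_iW(\pi_i)$. By induction, the sum over all the $\pi_i$ is a telescoping product equal to $Q_{U\setminus C}/Q_{U-v}$. Since
\[
  Q_U=Q_{U-v}-\sum_{C:\,v\in C\subseteq U}w(C)x(C)Q_{U\setminus C},
\]
the excursions have generating function $1-Q_U/Q_{U-v}$. A closed walk is a sequence of excursions, and~\eqref{eqn:ratio} follows.

Let $\mathcal D=\sum_ax_a\,\partial/\partial x_a$. The degree of a term of $Q_V$ is the number of vertices that its cycles cover, so $\mathcal DQ_V=\sum_v(Q_V-Q_{V-v})$. By~\eqref{eqn:ratio},
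\[
  -\mathcal D\log Q_V=\sum_v(\Gamma_{V,v}-1)=\mathcal D\Lambda .
\]
Neither $\log Q_V$ nor $\Lambda$ has a constant term, so $Q_Ve^{\Lambda}=1$. The series $e^\Lambda$ and $\Gamma_{U,v}$ have non-negative coefficients and converge at $p$. Hence $Q_Ve^{\Lambda}=1$ and $Q_U\Gamma_{U,v}=Q_{U-v}$ hold numerically for $0\le x\le p$.

The output $\sigma$ determines the order $v_1,v_2,\dots$ in which vertices are fixed, each path being read from its start. Put $U_i=\{v_i,v_{i+1},\dots\}$. A run with output $\sigma$ consists, for $i=1,2,\dots$ in turn, of a closed walk at $v_i$ inside $U_i$ whose cycles are all popped, followed by the choice that $\sigma$ makes at $v_i$. If that choice closes a cycle, the cycle is kept. The total probability of these runs, with each popped arc $a$ contributing an extra factor $y_a$, is
\[
  \wt_x(\sigma)\prod_i\Gamma_{U_i,v_i}(xy)=\frac{\wt_x(\sigma)}{Q_V(xy)} .
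\]
For $y=1$ these numbers sum to one, which gives termination and the output distribution. Summing over $\sigma$ for general $y$ gives~\eqref{eqn:pgf}.
\end{proof}

\begin{theorem}\label{thm:sampling}
For every $0\le x\le p$, Algorithm~\ref{alg:popping} executes its inner step at most $4n$ times in expectation. After $O(m)$ preprocessing, independent and exactly uniform bases of the bicircular matroid of $G$ can be generated in expected time $O(n)$ each.
\end{theorem}

\begin{proof}
Take all $y_a$ equal in~\eqref{eqn:pgf} and differentiate at $1$ from the left. The expected number of popped arcs is $\sum_{\pi\in\mathcal L}x(\pi)W(\pi)$, which is at most $4n-\abs V$ by Lemma~\ref{lem:green}. Apart from these, each vertex makes one choice.

With alias tables~\cite{Vos91}, built in time $O(m)$, an arc can be drawn according to $p$ in constant time. The cost of popping is charged to the popped arcs. For $x=p$ the algorithm gives a basis $R$ for $K$ with probability proportional to $\prod_{e\in R}c_e$. Omit a uniformly random edge from each path $e\notin R$, and restore the edges deleted in forming the kernel. By the correspondence behind~\eqref{eqn:kernel}, the result is a uniform basis for $G$. This last stage takes time $O(n)$, because paths of length one outside $R$ need not be visited, and the longer paths have at most $2n$ edges in all.
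\end{proof}

Both bounds have the best possible order, since the input has size $m$ and a basis has at least $n/2$ edges. Some preprocessing is needed, as popping on $G$ itself takes expected time $\Theta(n^2)$ when $G$ is a cycle~\cite{GJ21}.

\section{The contribution of long walks}\label{sec:long}

By~\eqref{eqn:N-Q} and Proposition~\ref{prop:loops}, our task is to estimate $\Lambda(p)$ with small additive error.

It is convenient to merge parallel arcs, so from now on a walk is a sequence of vertices. Let $P(u,v)$ be the sum of $p_a$ over the arcs from $u$ to $v$, and let $P(\pi)$ be the product of these entries along~$\pi$. Which steps of a walk make up each erased cycle depends only on its sequence of vertices. The sum over the choices of arcs therefore factorises over the erased cycles. Its effect is to give a cycle of length two the weight
\[
  w(u,v,u)=\frac12+\frac12\cdot\frac{\sum_ec_e^2}{(\sum_ec_e)^2}\le1,
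\]
where $e$ runs over the edges joining $u$ and $v$, and to give every other cycle the weight $1/2$. With $W$ and $\mathcal L$ understood in this way, put $\mu(\pi)=P(\pi)W(\pi)/\abs\pi$. Then
\begin{equation}\label{eqn:mass}
  \Lambda(p)=\sum_{\pi\in\mathcal L}\mu(\pi)\qquad\text{and}\qquad\sum_{\pi\in\mathcal L}\abs\pi\mu(\pi)\le4n .
\end{equation}

Fix an integer $L\ge2$. By~\eqref{eqn:mass}, walks longer than $L$ have total weight at most $4n/L$. At a similar price we can get rid of large degrees. Initially call every step $(u,v)$ with $P(u,v)>0$ \emph{light}. For each $u$, as long as the most likely light step from $u$ carries more than a $1/L$ fraction of the total probability of the light steps from $u$, reclassify that step as \emph{heavy}. This splits $P$ as $P_0+P_1$, where $P_0$ holds the heavy steps and $P_1$ the light ones, and
\begin{equation}\label{eqn:flat}
  P_1(u,v)\le\frac1L\sum_{v'}P_1(u,v')\qquad\text{for all }u,v .
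\end{equation}

\begin{lemma}\label{lem:light}
At most $\Delta=1+L\log(2mn)$ heavy steps leave each vertex. The closed walks of length at most $L$ that contain a light step have total $\mu$-weight at most $n(1+\log L)/L$.
\end{lemma}

\begin{proof}
After $i$ steps from $u$ have been reclassified, the light steps from $u$ have total probability at most $e^{-i/L}$. Every non-zero entry of $P$ is at least $1/(2mn)$. This gives the first claim.

Let $J=\sum_{i=0}^{L-1}P_0^iP_1$. Its $u$th row sums to the probability that the walk from $u$ makes a light step among its first $L$ steps, which is at most one. By~\eqref{eqn:flat}, each entry of $J$ is at most $1/L$ times its row sum. Hence, for $j\ge1$,
\[
  \tr J^j=\sum_{u,v}J^{j-1}(u,v)J(v,u)\le n/L .
\]
Consider the closed walks of length $k$ with exactly $j$ light steps. Cyclic shifts permute them and preserve $P(\pi)$, so those that end with a light step carry a $j/k$ fraction of their total $P$-weight. Over all $k\le L$, the latter walks have total $P$-weight at most $\tr J^j$. Since $\mu(\pi)\le P(\pi)/\abs\pi$, the weight in question is at most $\sum_{j=1}^Lj^{-1}\tr J^j\le n(1+\log L)/L$.
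\end{proof}

The matrix $P$ and the weights $w(u,v,u)$ can be computed in time $O(m)$. Using a heap at each vertex, the heavy steps can be found in time $O(m)+\Ot(nL)$. We count all this as preprocessing.

Let $0<\eta<1$ be an accuracy parameter, later set to $\eps/14$. Define
\[
  b=\log(4n/\eta)>1,\qquad H=e^{-b/L}P_0,\qquad
  \Lshort=\sum_{\pi\in\mathcal L,\ \abs\pi\le L}\frac{H(\pi)W(\pi)}{\abs\pi}.
\]
We estimate $\Lambda(p)-\Lshort$ by the standard method of thermodynamic integration (see~\cite{GM98}).

\begin{lemma}\label{lem:long}
In expected time $\Ot\big(n+n^2/(L\eta^2)\big)$ one can compute a random number $Y$ with
\[
  \abs{\Ex Y-(\Lambda(p)-\Lshort)}\le3\eta\qquad\text{and}\qquad\Var Y\le\eta^2 .
\]
\end{lemma}

\begin{proof}
Give a heavy step the cost $1/L$ and a light step the cost $1$. Let $\lambda_a$ be the cost of the step made by the arc $a$, and let $\lambda(\pi)\le\abs\pi$ be the total cost of a walk. For $t\ge0$ put
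\[
  f(t)=\sum_{\pi\in\mathcal L}\mu(\pi)e^{-t\lambda(\pi)},\qquad q=f(0)-f(b).
\]
Then $f(0)=\Lambda(p)$. The walks of length at most $L$ with no light step contribute exactly $\Lshort$ to $f(b)$, and all other walks have cost at least one. So, by~\eqref{eqn:mass},
\begin{equation}\label{eqn:truncate}
  0\le f(b)-\Lshort\le4ne^{-b}=\eta .
\end{equation}
If $\pi$ has no light step, or is longer than $L$, then $1-e^{-b\lambda(\pi)}\le b\abs\pi/L$. Lemma~\ref{lem:light} covers the remaining walks, and we get
\[
  q\le\bar q:=n(4b+1+\log L)/L .
\]

For $t>0$, run Algorithm~\ref{alg:popping} with $x_a=p_ae^{-t\lambda_a}$, and let $T(t)$ be the total cost of the popped arcs. To make a choice, we draw $a$ according to $p$ and retain it with probability $e^{-t\lambda_a}$. So a run takes expected time $O(n)$, by Theorem~\ref{thm:sampling}. Equation~\eqref{eqn:pgf} gives $\log\Ex e^{-sT(t)}=f(t+s)-f(t)$ for $s\ge0$. As $f$ is smooth on $(0,\infty)$,
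\[
  \phi(t):=\Ex T(t)=-f'(t)\qquad\text{and}\qquad\Var T(t)=f''(t).
\]
The function $\phi$ is non-increasing, it is at most $4n$, and $\int_0^b\phi=q$. Also, since $z^2e^{-z}\le2(1-e^{-z})$ for $z\ge0$,
\begin{equation}\label{eqn:varT}
  t^2\Var T(t)\le2\big(f(0)-f(t)\big)\le2q\qquad(0<t\le b).
\end{equation}

Let $\kappa=\min\{1/2,\ \eta^2/(6b\bar q)\}$, $I=\lceil2b/\kappa\rceil$ and $t_i=b(1-\kappa)^i$. Using independent runs, set
\[
  Y=\kappa\sum_{i=1}^It_iT(t_i).
\]
We have $\kappa t_i=t_i-t_{i+1}=(1-\kappa)(t_{i-1}-t_i)$, so monotonicity gives
\[
  (1-\kappa)\int_{t_i}^{t_{i-1}}\phi\ \le\ \kappa t_i\phi(t_i)\ \le\ \int_{t_{i+1}}^{t_i}\phi .
\]
Moreover $t_I\le be^{-2b}\le e^{-b}$, so that $\int_0^{t_I}\phi\le\eta$. Summing over $i$ yields $q\ge\Ex Y\ge(1-\kappa)(q-\eta)\ge q-2\eta$. Together with~\eqref{eqn:truncate}, this bounds the bias. By~\eqref{eqn:varT} and $\kappa I\le3b$,
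\[
  \Var Y\le2\kappa^2Iq\le6b\kappa\bar q\le\eta^2 .
\]
Finally, the number of runs is $I=O(b+b^2\bar q/\eta^2)=\Ot\big(1+n/(L\eta^2)\big)$.
\end{proof}

\section{A low-variance estimator for short walks}\label{sec:short}

We work with formal real linear combinations of walks of length at most $L$. The product of two walks is their concatenation, if the first ends where the second starts and the total length is at most~$L$. Otherwise the product is zero. This defines an associative algebra, whose identity $\one$ is the sum of the walks of length zero. Let
\[
  \bh=\sum_{u,v}H(u,v)\,(u,v),\qquad\bd=\one-\bh,\qquad\bg=\sum_{k=0}^L\bh^k=\sum_{\abs\pi\le L}H(\pi)\,\pi .
\]
Since $\bh^{L+1}=0$, we have $\bd\bg=\bg\bd=\one$. Define a linear functional $F$ by $F(\pi)=W(\pi)/\abs\pi$ if $\pi\in\mathcal L$, and $F(\pi)=0$ otherwise. Then $\Lshort=F(\bg)$.

The matrix $H$ is substochastic, so it describes a random walk that may be killed at each step. A \emph{sample of type $(u,k)$} is obtained by running this walk for $k$ steps from $u$. Its value is the walk traced out, or the zero element if the walk is killed. Fix a positive integer $S$. For each $r\in\{1,2,3\}$, draw a family $\Xi_r$ consisting of $S$ samples of every type $(u,k)$ with $u\in V$ and $0\le k\le L$. All samples are independent. Put
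\[
  \bg_r=\frac1S\sum_{\xi\in\Xi_r}\xi,
\]
so that $\Ex\bg_r=\bg$. Our estimator is $F(\ghat)$, where
\begin{equation}\label{eqn:ghat}
  \ghat=\bg_1+\bg_2+\bg_3-\bg_1\bd\bg_2-\bg_1\bd\bg_3-\bg_2\bd\bg_3+\bg_1\bd\bg_2\bd\bg_3 .
\end{equation}
The reason for this choice is that the three sampling errors multiply. Indeed, expanding and using $\bd\bg=\bg\bd=\one$ shows that
\begin{equation}\label{eqn:product}
  \ghat-\bg=(\bg_1-\bg)\,\bd\,(\bg_2-\bg)\,\bd\,(\bg_3-\bg).
\end{equation}

\begin{lemma}\label{lem:variance}
$\Ex F(\ghat)=\Lshort$ and $\Var F(\ghat)\le192n/S^3$.
\end{lemma}

\begin{proof}
Write $\xi^\circ=\xi-\Ex\xi$. By~\eqref{eqn:product},
\[
  F(\ghat)-\Lshort=S^{-3}\sum_{\xi_1,\xi_2,\xi_3}F(\xi_1^\circ\bd\xi_2^\circ\bd\xi_3^\circ),
\]
where $\xi_r$ runs over the members of $\Xi_r$. Each term has mean zero in any one of its three samples when all other samples are held fixed. So the sum has mean zero. Given two different terms, some sample occurs in just one of them, so they are also uncorrelated.

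Each term is obtained from $F(\xi_1\bd\xi_2\bd\xi_3)$ by subtracting the mean in each of the three samples in turn. These operations are orthogonal projections in the space of square-integrable random variables, so they do not increase the second moment. Writing $\bd=\one-\bh$ and applying the Cauchy--Schwarz inequality, we obtain
\[
  \Var F(\ghat)\le4S^{-6}\sum_{i,j\in\{0,1\}}\ \sum_{\xi_1,\xi_2,\xi_3}\Ex\big[F(\xi_1\bh^i\xi_2\bh^j\xi_3)^2\big].
\]
Let $F_2$ be the linear functional with $F_2(\pi)=F(\pi)^2$ for each walk $\pi$. The end points of the samples determine the connecting steps, so $\xi_1\bh^i\xi_2\bh^j\xi_3$ is a multiple of a single walk, with coefficient in $[0,1]$. The square of its $F$-value is thus at most its $F_2$-value. By linearity and independence,
\[
  \Var F(\ghat)\le4S^{-3}\sum_{i,j\in\{0,1\}}F_2(\bg\bh^i\bg\bh^j\bg).
\]
A walk $\pi$ of length $k\ge1$ has coefficient at most $\binom{k+2}2H(\pi)\le3k^2P(\pi)$ in $\bg\bh^i\bg\bh^j\bg$. If it is closed then $F_2(\pi)\le W(\pi)/k^2$, and otherwise $F_2(\pi)=0$. By~\eqref{eqn:mass}, each of the four summands is at most $12n$.
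\end{proof}

\section{Evaluating the estimator by matrix multiplication}\label{sec:matrix}

If $F(\ghat)$ were evaluated one triple at a time, nothing would be gained over ordinary sampling. To do better, we show that the three pieces of a walk interact only in pairs, once three indices are specified. For a walk $\pi=(\pi_0,\pi_1,\dots)$, write $\pi[i,j]$ for the part between times $i$ and $j$, and $\pi[i,\cdot]$ for the part from time $i$ onwards.

\begin{lemma}\label{lem:factor}
There are functions $W_1,W_2,W_3$ with values in $[0,1]$, each computable in time $\Ot(L)$, with the following property. If $\alpha,\beta,\gamma$ are walks of length at most $L$, with $\beta$ starting at the end of $\alpha$ and $\gamma$ at the end of $\beta$, then their concatenation satisfies
\[
  W(\alpha\beta\gamma)=\sum_{i,j,k=0}^LW_1(\alpha,i;\beta,j)\,W_2(\beta,j;\gamma,k)\,W_3(\gamma,k;\alpha,i).
\]
\end{lemma}

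\begin{proof}
Let $\rho=\LE(\alpha)$, and consider two conditions.
\begin{enumerate}
\item[(a)] The index $i$ is the least for which $\rho_i$ lies on $\beta$, and $j$ is the last time at which $\beta_j=\rho_i$.
\item[(b)] The walk $\gamma[0,k]$ is the longest initial part of $\gamma$ that avoids $\rho_0,\dots,\rho_{i-1}$.
\end{enumerate}
Exactly one pair $(i,j)$ satisfies (a), since the end of $\rho$ lies on $\beta$. For this $i$, exactly one $k$ satisfies (b), since $\gamma_0$ lies on $\beta$ and so is not among $\rho_0,\dots,\rho_{i-1}$. We follow the loop erasure of $\alpha\beta\gamma$ with these values of $i,j,k$.

The cycles erased during $\alpha\beta$ contribute $W(\alpha\beta)$. While $\beta$ is traversed, no part of $\rho[0,i]$ is erased, and at time $j$ of $\beta$ the current path is exactly $\rho[0,i]$. Thus
\[
  \LE(\alpha\beta)=\rho[0,i]\,\LE(\beta[j,\cdot]).
\]
During $\gamma[0,k]$ only the part of the current path from $\rho_i$ onwards is affected. The cycles erased in this period contribute
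\begin{equation}\label{eqn:W2}
  W\big(\LE(\beta[j,\cdot])\,\gamma[0,k]\big).
\end{equation}
If $k=\abs\gamma$, there is nothing more. Otherwise $\gamma_{k+1}=\rho_{i'}$ for some $i'<i$. The next step closes a cycle made of $\rho[i',i]$, a simple path from $\rho_i$ to $\gamma_k$, and the step itself. This cycle has length two precisely when $i'=i-1$ and $\gamma_k=\rho_i$. Its weight $w^*$ is $w(\rho_{i-1},\rho_i,\rho_{i-1})$ in that case, and $1/2$ otherwise. Its erasure leaves $\rho[0,i']$, so the remaining contribution is
\begin{equation}\label{eqn:W3}
  w^*\,W\big(\rho[0,i']\,\gamma[k+1,\cdot]\big),
\end{equation}
which depends only on $\alpha$, $i$, $\gamma$ and $k$.

Accordingly, let $W_1$ be $W(\alpha\beta)$ if (a) holds, and zero if not. Let $W_2$ be~\eqref{eqn:W2}. Let $W_3$ be zero if (b) fails; if (b) holds, let it be $1$ when $k=\abs\gamma$ and~\eqref{eqn:W3} when $k<\abs\gamma$. Each function is zero if one of its indices is out of range. Each is computed by a bounded number of scans and loop erasures of walks of length $O(L)$.
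\end{proof}

From now on, $\omega$ is a constant such that two $s\times s$ matrices can be multiplied in $O(s^\omega)$ arithmetic operations.

\begin{lemma}\label{lem:triangles}
Let $\ba_1,\ba_2,\ba_3$ be given as lists of walks with coefficients. Suppose that each vertex is the start of at most $D/(L+1)^2$ walks of $\ba_1$, and of at most $D/(L+1)$ walks of each of $\ba_2$ and~$\ba_3$. Then $F(\ba_1\ba_2\ba_3)$ can be computed in time $\Ot(nD^\omega+nD^2L)$.
\end{lemma}

\begin{proof}
Let $I_1(u,v)$ be the set of triples $(\alpha,i,l)$, where $\alpha$ is a walk of $\ba_1$ from $u$ to $v$ and $0\le i,l\le L$. Let $I_2(u,v)$ and $I_3(u,v)$ be the sets of pairs consisting of a walk from $u$ to $v$, taken from $\ba_2$ and $\ba_3$ respectively, and an index between $0$ and $L$. Then
\begin{equation}\label{eqn:rows}
  \sum_v\abs{I_r(u,v)}\le D\qquad\text{for all $u$ and $r$.}
\end{equation}
Let $\psi(k)=1/k$ for $1\le k\le L$, and $\psi(k)=0$ otherwise. Write $\ba_r(\pi)$ for the coefficient of $\pi$ in $\ba_r$. For vertices $u,v,z$, define three matrices, with indices $(\alpha,i,l)\in I_1(u,v)$, $(\beta,j)\in I_2(v,z)$ and $(\gamma,k)\in I_3(z,u)$, by
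\begin{align*}
  A_1\big((\alpha,i,l),(\beta,j)\big)&=\ba_1(\alpha)\,W_1(\alpha,i;\beta,j)\,[\,l=\abs\beta\,],\\
  A_2\big((\beta,j),(\gamma,k)\big)&=\ba_2(\beta)\,W_2(\beta,j;\gamma,k),\\
  A_3\big((\gamma,k),(\alpha,i,l)\big)&=\ba_3(\gamma)\,W_3(\gamma,k;\alpha,i)\,\psi(\abs\alpha+l+\abs\gamma),
\end{align*}
where the square bracket is an indicator. By Lemma~\ref{lem:factor}, $F(\ba_1\ba_2\ba_3)$ is the sum of $\tr(A_1A_2A_3)$ over all $(u,v,z)$.

Let $s_1,s_2,s_3$ be the sizes of the three index sets for $(u,v,z)$. Two applications of~\eqref{eqn:rows} give $\sum_{u,v,z}s_1s_2\le nD^2$, and likewise for $s_2s_3$ and $s_3s_1$. Thus
\begin{equation}\label{eqn:entries}
  \sum_{u,v,z}(s_1s_2+s_2s_3+s_3s_1)\le3nD^2 .
\end{equation}
We list the at most $nD^2$ triples with $s_1s_2>0$, and discard those with $s_3=0$. By~\eqref{eqn:entries}, the matrices of the remaining triples can be written down in time $\Ot(nD^2L)$. For each of these triples, cut the matrices into square blocks of side $s=\min\{s_1,s_2,s_3\}\le D$, padding with zeros. The product $A_1A_2$, and hence the trace, is then found in
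\[
  O(s_1s_2s_3\,s^{\omega-3})=O\big((s_1s_2+s_2s_3+s_3s_1)D^{\omega-2}\big)
\]
operations. By~\eqref{eqn:entries} these costs sum to $O(nD^\omega)$.
\end{proof}

\begin{corollary}\label{cor:short}
The estimator $F(\ghat)$ can be generated in time $\Ot\big(n(L^3S)^\omega+nL^7S^2\big)$.
\end{corollary}

\begin{proof}
Each of the seven terms in~\eqref{eqn:ghat} has the form $\pm\ba_1\ba_2\ba_3$, with $\ba_1\in\{\bg_1,\bg_2,\bg_3\}$ and $\ba_2,\ba_3\in\{\one,\bd\bg_2,\bd\bg_3\}$. At most $(L+1)S$ walks of $\bg_r$ start at a given vertex. By Lemma~\ref{lem:light}, at most $(1+\Delta)(L+1)S$ walks of $\bd\bg_r$ do. All these lists can be produced in time $\Ot(nL^3S)$. Now apply Lemma~\ref{lem:triangles} with $D=(L+1)^2(L+1+\Delta)S=\Ot(L^3S)$.
\end{proof}

\section{Subquadratic approximate counting}\label{sec:counting}

It remains to choose $L$ so as to balance the costs of long and short walks. The result is Algorithm~\ref{alg:counting}, in which
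\[
  \delta_0=\frac{3-\omega}{3+9\omega}.
\]

\begin{algorithm}
\caption{Estimating $N(G)$}\label{alg:counting}
$M\gets n/\eps^2$, \ $\eta\gets\eps/14$, \ $L\gets\lceil M^{\delta_0}\rceil+1$, \ $S\gets\lceil(192n/\eta^2)^{1/3}\rceil$\;
Compute the kernel, and return $1$ if it is empty\;
Classify the steps as heavy or light\;
Generate $Y$ as in Lemma~\ref{lem:long}\;
Independently, generate $F(\ghat)$ as in Corollary~\ref{cor:short}\;
\KwRet{$\exp\big(-Y-F(\ghat)\big)\prod_{e\in E}\ell_e\prod_{v\in V}c_v$}
\end{algorithm}

\begin{theorem}\label{thm:counting}
The number of bases of the bicircular matroid of a graph with $n$ vertices and $m$ edges admits an FPRAS with run-time
\[
  O\big(m+n^{1.975}\eps^{-1.95}\big).
\]
More generally, suppose that $2.1\le\omega<3$ and that $s\times s$ matrices can be multiplied in $O(s^\omega)$ operations. Then for every fixed $0<\delta<\delta_0$ there is an FPRAS with run-time $O(m+n^{2-\delta}\eps^{-2+2\delta})$.
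\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:long} and~\ref{lem:variance}, the mean of $Y+F(\ghat)$ is within $3\eta$ of $\Lambda(p)$, and its variance is at most $2\eta^2$. By Chebyshev's inequality, with probability at least $7/8$ it lies within $4\eta$ of its mean, and hence within $7\eta=\eps/2$ of $\Lambda(p)$. In that event, \eqref{eqn:N-Q} and Proposition~\ref{prop:loops} show that the output is within a factor $e^{\eps/2}$ of $N(G)$. Its relative error is then at most $\eps$.

Preprocessing takes time $O(m)+\Ot(nL)$, and generating $Y$ takes expected time $\Ot(nM^{1-\delta_0})$. Since $S=O(M^{1/3})$, generating $F(\ghat)$ takes time
\[
  \Ot\big(nM^{\omega(3\delta_0+1/3)}+nM^{7\delta_0+2/3}\big).
\]
The first exponent equals $10\omega/(3+9\omega)=1-\delta_0$. The second is at most $1-\delta_0$, because $\omega\ge2.1$ implies $\delta_0\le1/24$. So the expected total is $O(m)+\Ot(nM^{1-\delta_0})$.

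If $m\le M^3$, the hidden factors are powers of $\log(2M)$, and are absorbed on replacing $\delta_0$ by $\delta$. If $m>M^3$, then $nM\le m^{2/3}$ and $1/\eps\le m$, so the total is $O(m)$. In both cases the expected run-time is $O(m+nM^{1-\delta})$. Stopping the algorithm at eight times this bound on the expectation makes it a worst-case bound, and leaves a success probability of at least $3/4$.

Finally, Coppersmith and Winograd~\cite{CW90} showed that one can take $\omega=2.38$. Then $\delta_0=0.62/24.42>1/40$, and $\delta=1/40$ gives the first statement.
\end{proof}

Strassen's algorithm is already enough for a subquadratic bound, with $\delta=1/150$. The bound $9/4$ on the matrix multiplication exponent in the recent preprint~\cite{Ope26} allows any $\delta<1/31$.

The probability $1/2$ of keeping a cycle plays no special role. If cycles other than backtracks are kept with a fixed probability $\gamma\in(0,1]$, the proof of Lemma~\ref{lem:green} gives $2n/\gamma$ in place of $4n$, and the later arguments change only in their constants. So the time bounds of Theorems~\ref{thm:sampling} and~\ref{thm:counting} also hold when a basis with $k$ cycles has weight $(2\gamma)^k$. The total weight is then the partition function $Z_{0,\gamma}$ of~\cite{GJ21}.

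\end{document}
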